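\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\begin{document}

\title[Large data in crime modeling]{Global boundedness for arbitrary data in a chemotaxis-type system from crime modeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study Pitcher's model of residential burglary, a parabolic system with logarithmic chemotactic sensitivity, in a bounded planar domain.
We prove that every solution is global and bounded, for all values of the parameters.
This removes the smallness condition of Man\'asevich, Phan and Souplet.
We also obtain the optimal smoothing rate and an eventual bound independent of the initial data.
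These results follow from an a priori estimate which uses no entropy structure: in two dimensions, a bounded signal prevents blow-up, even for tensor-valued sensitivities.
The same estimate gives global boundedness in the fully parabolic two-dimensional Keller--Segel system for every sensitivity that vanishes at infinity, and in particular for logarithmic sensitivity of any strength.

\section{Introduction}

\subsection{Model and main results}
Short et al.\ \cite{Short} described the formation of burglary hotspots by means of two unknowns, the attractiveness $A(x,t)$ of the houses and the density $N(x,t)$ of the burglars.
Burglars diffuse and drift towards attractive places, and each burglary makes its neighborhood more attractive. The resulting equations are
\begin{equation}\label{short}
\begin{cases}
A_t=\eta\Delta A+NA+A^0-A,\\
N_t=\nabla\cdot\bigl[\nabla N-\chi N\nabla\log A\bigr]-NA+\overline A-A^0 .
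\end{cases}
\end{equation}
Pitcher \cite{Pit} modified this model so that the gain in attractiveness saturates and burglars give up at a constant rate. This leads to the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
A_t=\eta\Delta A+\psi NA(1-A)+\tilde A-A, & x\in\Omega,\ t>0,\\[1mm]
N_t=\nabla\cdot\bigl[\nabla N-\chi N\nabla\log A\bigr]+\omega-\omega N, & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu A=\partial_\nu N=0, & x\in\partial\Omega,\ t>0,\\[1mm]
A(x,0)=A_0(x),\quad N(x,0)=N_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outer normal. In both models the value of interest is $\chi=2$.
Throughout the paper, $\Omega\subset\mathbb R^2$ is a smooth bounded domain or a square. For \eqref{P} we assume
\begin{equation}\label{hyp}
\begin{gathered}
\eta,\psi,\omega,\tilde A,\chi>0,\qquad (A_0,N_0)\in H^{1+\beta}(\Omega)\times L^2(\Omega)\ \text{ for some }\beta\in(0,\tfrac12),\\
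A_0>0\ \text{ in }\overline\Omega,\qquad N_0\ge0,
\end{gathered}
\end{equation}
and we write
$$A_{\min}=\min\{1,\tilde A,\min A_0\},\quad A_{\max}=\max\{1,\tilde A,\max A_0\},\quad N_{1,\max}=\max\{\|N_0\|_1,|\Omega|\}.$$

Man\'asevich, Phan and Souplet \cite[Theorem 1.1]{MPS} proved that the solution of \eqref{P} is global and bounded provided
\begin{equation}\label{small}
\Bigl(\frac{A_{\max}}{A_{\min}}\Bigr)^2(A_{\max}-A_{\min})\,N_{1,\max}<\eps_0(\Omega)\,\eta\,\psi^{-1}\chi^{-2}.
\end{equation}
They also treated the case $\chi\le1$, $A_{\max}=1$, and left the remaining cases open.
Our main result is that no restriction is needed.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Then the solution of \eqref{P} is global, $A_{\min}\le A\le A_{\max}$, and
\begin{equation}\label{mainbound}
\|N(t)\|_\infty+\|\nabla A(t)\|_\infty^2\le C\,(1+t^{-1}),\qquad t>0.
\end{equation}
Here $C$ depends only on $\Omega$, on the parameters $\eta,\psi,\omega,\tilde A,\chi$, and on $A_{\min}$, $A_{\max}$, $N_{1,\max}$.
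Moreover,
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\ \bigl(\|N(t)\|_\infty+\|A(t)\|_{W^{1,\infty}}\bigr)\le C_\infty,
\end{equation}
where $C_\infty$ depends only on $\Omega$ and on the parameters.
\end{theorem}

The rate $t^{-1}$ in \eqref{mainbound} is optimal. Indeed, if $\tilde A=1$ and $A_0\equiv1$, then $A\equiv 1$ and $N$ solves a linear heat equation, for which one may let $N_0$ approach a Dirac mass.

\subsection{More general systems and discussion}
The particular nonlinearities in \eqref{P} play almost no role in the proof. Consider
\begin{equation}\label{G}
\left\{
\begin{array}{ll}
A_t=\eta\Delta A-A+f, & x\in\Omega,\ 0<t<T^*,\\[1mm]
N_t=\nabla\cdot(\nabla N-Nb)+g, & x\in\Omega,\ 0<t<T^*,\\[1mm]
\partial_\nu A=(\nabla N-Nb)\cdot\nu=0, & x\in\partial\Omega,\ 0<t<T^*,
\end{array}\right.
\end{equation}
where $0<T^*\le\infty$. The functions $f,g$, the vector field $b$ and the spatial derivatives of $b$ are continuous on $\overline\Omega\times[0,T^*)$. We suppose that, for some $M>0$,
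\begin{equation}\label{H}
\begin{gathered}
N\ge0,\qquad \sup_{t<T^*}\|N(t)\|_1\le M,\qquad \|A(0)\|_\infty\le M,\\
|f|+|g|\le M(1+N),\qquad |b|\le M|\nabla A|.
\end{gathered}
\end{equation}

\begin{theorem}\label{apriori}
Let $\eta>0$ and let $A,N\in C^{2,1}(\overline\Omega\times[0,T^*))$ satisfy \eqref{G} and \eqref{H}. Assume one of the following:
\begin{itemize}
\item[(a)] $|A|\le M$;
\item[(b)] $A(0)\ge0$, $f\ge0$ and $|b|\le S(A)|\nabla A|$, where $S(s)\to0$ as $s\to\infty$.
\end{itemize}
Then
\begin{equation}\label{genbound}
\|A(t)\|_\infty\le C,\qquad \|N(t)\|_\infty+\|\nabla A(t)\|_\infty^2\le C\,(1+t^{-1}),\qquad 0<t<T^*,
\end{equation}
where $C$ depends only on $\Omega,\eta,M$ and, in case (b), on $S$.
\end{theorem}

Theorem~\ref{main} comes from case (a). Case (b) applies to the Keller--Segel system with signal-dependent sensitivity,
\begin{equation}\label{KS}
A_t=\eta\Delta A-A+N,\qquad N_t=\Delta N-\nabla\cdot\bigl(N\nabla h(A)\bigr),
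\end{equation}
with homogeneous Neumann boundary conditions.

\begin{theorem}\label{decay}
Let $\Omega$ be smooth, $\eta>0$, and let $h\in C^3((0,\infty))$ satisfy $h'(s)\to0$ as $s\to\infty$.
Let $A_0\in W^{1,\infty}(\Omega)$ be positive in $\overline\Omega$ and let $N_0\in C(\overline\Omega)$ be nonnegative, $N_0\not\equiv0$.
Then the classical solution of \eqref{KS} with these data is global and bounded.
In particular, this holds for $h(A)=\chi\log A$ with any $\chi>0$.
\end{theorem}

The decay assumption cannot be dropped, since blow-up occurs for linear $h$ \cite{HV}.

For the parameter values examined in \cite[Section 1.2]{MPS}, condition \eqref{small} lets the attractiveness exceed its static part $\tilde A$ by a factor of at most about $2$.
As pointed out there, a factor near $10$, with smaller $\eta$, would be desirable in applications. Theorem~\ref{main} covers this regime.
Our constants are very large, however, and give no realistic estimate of the height of a hotspot.

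\subsection{Related results and comments}
We know of no earlier improvement of \eqref{small} that covers large data with $\chi=2$.
For system \eqref{short}, global classical solutions are known in one dimension \cite{RW}, in dimension $n\geq2$ for $\chi<2/n$ \cite{Fr}, for small data, and in the presence of additional damping. See \cite{LX} for a recent account.

When $A\le1$, the function $1-A$ in \eqref{P} behaves like a substance which the population consumes and by which it is \emph{repelled}.
For the \emph{attractive} consumption system, Shi, Wang and Yang \cite{SWY} have just proved large-data regularity in all dimensions.
Their proof rests on an entropy inequality which depends on the attractive sign.
For consumption systems with a general, possibly tensor-valued, sensitivity in the plane, classical solutions were obtained for small initial signal \cite{LSWX} and for an elliptic signal equation \cite{AKL}.
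For large data in the fully parabolic case, generalized solutions were constructed in \cite{W15}.

For \eqref{KS} with $h=\chi\log A$ in two dimensions, global classical solutions were known for $\chi\le1$ \cite{Bi,W11}, with boundedness for $\chi<1$ \cite{Fu}.
Lankeit \cite{La} reached values of $\chi$ slightly above $1$ in convex domains. For larger $\chi$, weaker solution concepts were used (see \cite{SW}).
The condition $h'\to0$ is due to Fujie and Senba. They proved that it suffices in the parabolic-elliptic case \cite{FS1}, and for radial solutions of the parabolic system when the signal relaxes fast enough \cite{FS2}.
See \cite{KSNS} for a recent parabolic-elliptic result with tensor-valued sensitivity and fluid coupling.
Theorem~\ref{decay} requires neither symmetry nor fast relaxation.

Let us describe the proof. To estimate $N$ at a time $T$, we study
$$\Phi(t)=\int_\Omega\lambda\log\Bigl(1+\frac N\lambda\Bigr)dx,\qquad \lambda=\lambda(t)=\frac{\theta}{T-t},$$
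where $\theta$ is small. This quantity lies between $0$ and the total mass. Roughly, it counts the population living at densities below $\lambda$.
Its derivative contains the positive term $\lambda E$, where $E=\|\nabla\log(1+N/\lambda)\|_2^2$.
The growth of $\lambda$ produces a second positive term, which absorbs the drift due to the old, smooth part of the signal.
The recent part of the signal has bounded energy on average.
Since $\int^T\lambda\,dt=\infty$, we find a time before $T$ at which $E\le C$, with $C$ \emph{independent of $\theta$}.
At that time $(T-t)\|N(t)\|_2^2\le C\theta$, and for small $\theta$ this leaves too little time for a singularity to form.

The use of $\int\log(1+N)$ in the absence of an entropy, and its combination with the Trudinger--Moser inequality, come from Winkler's work on generalized solutions \cite{W15,W18}.
The moving threshold $\lambda(t)$ and the matching decomposition of the signal appear to be new.

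\begin{remark}\label{rem}
{\rm (i) Case (a) applies to the consumption system
$$A_t=\eta\Delta A-NA,\qquad N_t=\Delta N-\nabla\cdot\bigl(N\,\Sigma(x,N,A)\nabla A\bigr)$$
with no-flux conditions and any smooth bounded matrix $\Sigma$. Indeed, the mass is conserved and $0\le A\le\|A_0\|_\infty$.
Hence its nonnegative classical solutions obey \eqref{genbound}, whatever the size of the data.

(ii) For \eqref{short} with $0<A^0\le\overline A$ and positive data, $A$ is bounded away from zero and $\|N(t)\|_1$ is bounded.
Case (a) thus shows that $N$ can become unbounded only if $A$ does. We do not prove that $A$ stays bounded in that model.}
\end{remark}

Section~2 collects the local theory and some inequalities. Theorems~\ref{apriori}, \ref{main} and \ref{decay} are proved in Sections~3, 4 and 5, respectively, and Section~6 concludes.

\section{Preliminaries}

\subsection{Local existence and uniqueness}
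We quote the following from \cite[Proposition 2.1 and Lemma 2.1]{MPS}.

\begin{proposition}\label{local}
Under assumption \eqref{hyp}, problem \eqref{P} has a unique maximal solution with $A>0$, defined on an interval $[0,T^*)$ and classical for $t>0$. It satisfies
$$A_{\min}\le A\le A_{\max},\qquad N\ge0,\qquad \|N(t)\|_1=e^{-\omega t}\|N_0\|_1+(1-e^{-\omega t})|\Omega|.$$
If $T^*<\infty$, then $\|A(t)\|_{H^{1+\beta}}+\|N(t)\|_2\to\infty$ as $t\to T^*$.
\end{proposition}

\subsection{Basic estimates and functional inequalities}
Let $P_s=e^{s(\eta\Delta-1)}$ be the semigroup with Neumann boundary conditions. For $j\in\{0,1\}$ and $1\le p\le q\le\infty$,
\begin{equation}\label{sg}
\|\nabla^jP_s\varphi\|_q\le Ce^{-s/2}\,s^{-\frac j2-\frac1p+\frac1q}\,\|\varphi\|_p,\qquad s>0,
\end{equation}
with $C=C(\Omega,\eta)$. For $s\le1$, this follows from the Gaussian bounds on the Neumann heat kernel and its gradient (see, e.g., \cite[Lemma 2.2]{SWY}; in a square, use reflection).
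For $s>1$, it follows from the semigroup property.
We also use the standard inequalities
\begin{equation}\label{GN}
\|\varphi\|_4^2\le C\|\varphi\|_2\|\varphi\|_{H^1},\qquad \|\nabla\varphi\|_4^2\le C\|\nabla\varphi\|_2\|\Delta\varphi\|_2 .
\end{equation}
The second one holds for $\varphi\in H^2(\Omega)$ with $\partial_\nu\varphi=0$, and follows from the first by elliptic regularity.

If $(A,N)$ satisfies \eqref{G} and \eqref{H}, then
\begin{equation}\label{duh}
A(t)=P_tA(0)+\int_0^tP_{t-r}f(r)\,dr,\qquad \|f(t)\|_1+\|g(t)\|_1\le M(|\Omega|+M).
\end{equation}
Our first lemma says that the part of the signal which is older than $d$ is smooth at the scale $\sqrt d$.

\begin{lemma}\label{old}
Assume \eqref{G} and \eqref{H}. Let $0<d\le t<T^*$ and let $m:[0,t-d]\to[0,1]$ be measurable. Then
$$\Bigl\|\nabla\Bigl(P_tA(0)+\int_0^{t-d}m(r)P_{t-r}f(r)\,dr\Bigr)\Bigr\|_\infty\le C(\Omega,\eta,M)\,d^{-1/2}.$$
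\end{lemma}

\begin{proof}
By \eqref{sg} and \eqref{duh}, the left-hand side is at most $Ct^{-1/2}+C\int_d^\infty s^{-3/2}\,ds$.
\end{proof}

For $\lambda\ge1$, put $\|\varphi\|_{(\lambda)}^2=\|\nabla\varphi\|_2^2+\lambda\|\varphi\|_2^2$.
The next lemma is a scaled form of Trudinger's inequality. Its proof follows the classical power series argument (cf.\ \cite{Oz}).

\begin{lemma}\label{TM}
Let $\lambda\ge1$ and let $0\le u\in C^1(\overline\Omega)$ satisfy $\|u\|_1\le M$. Set $E=\|\nabla\log(1+u/\lambda)\|_2^2$. Then
\begin{align}
\|u\|_2^2&\le C\lambda\,e^{CE},\label{TM1}\\
\int_\Omega u|\varphi|\,dx&\le C(1+E)^{1/2}\|\varphi\|_{(\lambda)},\qquad\varphi\in H^1(\Omega),\label{TM2}
\end{align}
where $C=C(\Omega,M)$ is independent of $\lambda$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{Lk}
\|\varphi\|_k\le C(\Omega)\sqrt k\,\lambda^{-1/k}\|\varphi\|_{(\lambda)},\qquad 2\le k<\infty.
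\end{equation}
There is an extension operator which is bounded on both $L^2$ and $H^1$, and $\lambda\ge1$. So we may work in $\mathbb R^2$, and we may take $k>2$.
Let $\frac1r=\frac12-\frac1k$. The Hausdorff--Young and H\"older inequalities give
$$\|\varphi\|_k\le\|\hat\varphi\|_{k'}\le\bigl\|(\lambda+|\xi|^2)^{-1/2}\bigr\|_r\,\|\varphi\|_{(\lambda)}
=\Bigl(\frac{\pi(k-2)}2\Bigr)^{1/r}\lambda^{-1/k}\|\varphi\|_{(\lambda)},$$
which implies \eqref{Lk}.

Now let $w=\log(1+u/\lambda)$. Since $\log^2(1+s)\le s$ for $s\ge0$, we have $\|w\|_{(\lambda)}^2\le E+M$. By \eqref{Lk},
$$\|u\|_2^2=\lambda^2\int_\Omega(e^w-1)^2dx\le\lambda^2\sum_{k\ge2}\frac{2^k}{k!}\|w\|_k^k\le\lambda\sum_{k\ge2}\frac{k^{k/2}}{k!}\bigl(C\sqrt{E+M}\bigr)^k .$$
The bound $k^k\le e^kk!$ and the Cauchy--Schwarz inequality give $\sum_k k^{k/2}x^k/k!\le\sqrt2\,e^{ex^2}$ for $x\ge0$. This proves \eqref{TM1}.

Finally, take $k=2+E$. Then $\|u\|_{k'}\le\|u\|_1^{1-2/k}\|u\|_2^{2/k}\le C\lambda^{1/k}$ by \eqref{TM1}. Hence \eqref{TM2} follows from H\"older's inequality and \eqref{Lk}.
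\end{proof}

\section{The a priori estimate: Proof of Theorem~\ref{apriori}}

In this section the hypotheses of Theorem~\ref{apriori} are in force. We fix $T\in(0,T^*)$ and a parameter $\theta\in(0,1]$, and we set
$$\tau=T-t,\qquad\lambda(t)=\frac\theta\tau,\qquad\tau_0=\frac\theta2\min\{T,1\},\qquad I=\bigl[\,T-\tau_0,\ T-\tau_0e^{-1/\theta}\,\bigr].$$
Then
\begin{equation}\label{lam}
1\le\lambda\le\frac1\tau\quad\text{and}\quad\lambda'=\frac\lambda\tau\quad\text{on }I,\qquad\qquad\int_I\lambda\,dt=1.
\end{equation}
Constants denoted by $C$ or $C_i$ depend only on $\Omega,\eta,M$ and, in case (b), on $S$.
\emph{They do not depend on $T$, and they do not depend on $\theta$ until $\theta$ is fixed at the end of the proof of Lemma~\ref{L2}.}

We define the recent part of the signal by
\begin{equation}\label{defV}
V(t)=\int_0^t\Bigl(\frac{T-t}{T-r}\Bigr)^2P_{t-r}f(r)\,dr,\qquad0\le t<T.
\end{equation}
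It solves
\begin{equation}\label{eqV}
V_t=\eta\Delta V-V-\frac2\tau V+f,\qquad\partial_\nu V=0,\qquad V(0)=0.
\end{equation}

\begin{lemma}[Decomposition of the signal]\label{dec}
There exists $L=L(\Omega,\eta,M)\ge1$ such that the following holds whenever $\theta\le1/L$.

(i) For $t\in I$ we have $A=V+W_1+W_2$, where
\begin{equation}\label{decbounds}
\|V\|_2^2\le C\tau,\qquad\|\nabla W_1\|_2\le C,\qquad 3M^2\|\nabla W_2\|_\infty^2\le\frac1\tau .
\end{equation}

(ii) For each $\eps>0$ there exists $K>0$, depending only on $M$ in case (a) and only on $\eps,S$ in case (b), such that on $\Omega\times I$
\begin{equation}\label{bsplit}
|b|^2\le3M^2\bigl(|\nabla W_1|^2+|\nabla W_2|^2\bigr)+3\bigl(M^2\mathbf 1_{\{|V|<K\}}+\eps^2\bigr)|\nabla V|^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) If $\theta\le1/L$ and $t\in I$, then $L\tau\le T/2\le t$. Put $m(r)=1-\tau^2/(T-r)^2$ for $0\le r\le t$, and
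\begin{equation}\label{defW}
W_1(t)=\int_{t-L\tau}^tm(r)P_{t-r}f(r)\,dr,\qquad W_2(t)=P_tA(0)+\int_0^{t-L\tau}m(r)P_{t-r}f(r)\,dr.
\end{equation}
Then $A=V+W_1+W_2$ by \eqref{duh}. Lemma~\ref{old} gives $\|\nabla W_2\|_\infty^2\le C/(L\tau)$, with $C$ independent of $L$.
We fix $L$ so that the last inequality in \eqref{decbounds} holds.
With $s=t-r$ we have $T-r=\tau+s$ and $0\le m(r)\le2s/\tau$. Hence, by \eqref{sg} with $p=1$ and $q=2$,
$$\|V\|_2\le C\int_0^\infty\frac{\tau^2}{(\tau+s)^2}\,s^{-1/2}ds\le C\sqrt\tau,\qquad
\|\nabla W_1\|_2\le C\int_0^{L\tau}\frac s\tau\,s^{-1}ds=CL.$$

(ii) In case (a), the function $W=A-V$ satisfies
$$W_t=\eta\Delta W-W+\frac2\tau(A-W),\qquad\partial_\nu W=0,\qquad W(0)=A(0).$$
The maximum principle gives $|W|\le M$, hence $|V|\le2M$. So \eqref{bsplit} holds with $K=2M+1$.

In case (b), the functions $V,W_1,W_2$ are nonnegative, so that $A\ge V\geq 0$. Choose $K$ such that $S\le\eps$ on $[K,\infty)$.
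At points where $V\ge K$ we have $|b|\le\min\{M,\eps\}|\nabla A|$, and elsewhere $|b|\le M|\nabla A|$. This gives \eqref{bsplit}.
\end{proof}

From now on we assume $\theta\le1/L$, and we write
$$w=\log\Bigl(1+\frac N\lambda\Bigr),\qquad E(t)=\|\nabla w(t)\|_2^2 .$$

\begin{lemma}[Averaged energy of the recent part]\label{energy}
For every $K>0$,
\begin{align}
\int_I\lambda\int_{\{|V|<K\}}|\nabla V|^2dx\,dt&\le C(1+K),\label{en1}\\
\int_I\lambda\|\nabla V\|_2^2\,dt&\le C_1\Bigl(1+\int_I\lambda E\,dt\Bigr),\label{en2}
\end{align}
where $C$ and $C_1$ are independent of $K$.
\end{lemma}

\begin{proof}
Let $\Psi\in C^{1,1}(\mathbb R)$ satisfy $\Psi(0)=\Psi'(0)=0$ and $0\le\Psi''\le1$.
Then $0\le\Psi(s)\le s\Psi'(s)$ and $\Psi(s)\le s^2/2$. By \eqref{eqV} and $\lambda'=\lambda/\tau$,
\begin{multline}\label{Psi}
\frac d{dt}\Bigl(\lambda\int_\Omega\Psi(V)\,dx\Bigr)+\eta\lambda\int_\Omega\Psi''(V)|\nabla V|^2dx+\frac\lambda\tau\int_\Omega V\Psi'(V)\,dx\\
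\le\lambda\int_\Omega|f|\,|\Psi'(V)|\,dx.
\end{multline}
Also, $0\le\lambda\int_\Omega\Psi(V)\,dx\le C\lambda\tau\le C$ on $I$, by \eqref{decbounds}.

First take $\Psi''=\mathbf 1_{(-K,K)}$. Then $|\Psi'|\le K$, and the right-hand side of \eqref{Psi} is at most $CK\lambda$.
Integrating over $I$ and using \eqref{lam}, we get \eqref{en1}.

Next take $\Psi(s)=s^2/2$. Since $1/\tau\ge\lambda$, the second and third terms of \eqref{Psi} add up to at least $\min\{\eta,1\}\,\lambda\|V\|_{(\lambda)}^2$.
By \eqref{H} and \eqref{TM2},
$$\int_\Omega|f||V|\,dx\le C(1+E)^{1/2}\|V\|_{(\lambda)}\le\frac12\min\{\eta,1\}\|V\|_{(\lambda)}^2+C(1+E).$$
Integration over $I$ gives \eqref{en2}.
\end{proof}

We come to the central step.

\begin{lemma}[Existence of a good time]\label{good}
There exists $t_1\in I$ such that
$$E(t_1)+\|\nabla V(t_1)\|_2^2\le C.$$
\end{lemma}

\begin{proof}
Let $\Phi(t)=\lambda\int_\Omega w\,dx$, so that $0\le\Phi\le\|N\|_1\le M$. Put $z=N/(\lambda+N)\in[0,1)$.
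The partial derivatives of $\lambda\log(1+N/\lambda)$ with respect to $N$ and $\lambda$ are $1-z$ and $w-z$, respectively.
Moreover, $\nabla w=\nabla N/(\lambda+N)$ and $\nabla z=\lambda\nabla N/(\lambda+N)^2$.
Using the equation for $N$ and the no-flux condition, we obtain
$$\Phi'=\lambda E-\lambda\int_\Omega z\,b\cdot\nabla w\,dx+\int_\Omega(1-z)g\,dx+\frac\lambda\tau\int_\Omega(w-z)\,dx.$$
We have $w=-\log(1-z)\ge z+z^2/2$ and $\|g\|_1\le C\le C\lambda$. Young's inequality therefore yields
$$2\Phi'\ge\lambda\Bigl(E-\int_\Omega z^2|b|^2dx+\frac1\tau\int_\Omega z^2dx-C\Bigr).$$

Choose $\eps$ by $3\eps^2C_1=1/2$, and let $K$ be given by Lemma~\ref{dec}(ii). Neither depends on $\theta$ or $T$.
By \eqref{bsplit}, \eqref{decbounds} and $z\le1$,
$$\int_\Omega z^2|b|^2dx\le\frac1\tau\int_\Omega z^2dx+C+3M^2\int_{\{|V|<K\}}|\nabla V|^2dx+3\eps^2\|\nabla V\|_2^2 .$$
The terms $\tau^{-1}\int_\Omega z^2dx$ cancel, and we are left with
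$$\lambda E\le2\Phi'+C\lambda+3M^2\lambda\int_{\{|V|<K\}}|\nabla V|^2dx+3\eps^2\lambda\|\nabla V\|_2^2 .$$
We integrate over $I$ and apply Lemma~\ref{energy}. This gives
$$\int_I\lambda E\,dt\le2M+C(1+K)+\frac12\Bigl(1+\int_I\lambda E\,dt\Bigr).$$
The integral is finite, so $\int_I\lambda E\,dt\le C$. By \eqref{en2}, it follows that
$$\int_I\lambda\bigl(E+\|\nabla V\|_2^2\bigr)dt\le C.$$
Since $\lambda\,dt$ is a probability measure on $I$, the lemma follows.
\end{proof}

We now choose $\theta$ and carry this information forward from $t_1$ to $T$.

\begin{lemma}\label{L2}
We have $\|N(T)\|_2^2\le C/\min\{T,1\}$.
\end{lemma}

\begin{proof}
Let $\tau_1=T-t_1\le1$ and $y(t)=1+\|N(t)\|_2^2$. By Lemma~\ref{good}, \eqref{TM1} and $\lambda\ge1$,
\begin{equation}\label{y1}
y(t_1)\le C\lambda(t_1)=C\theta/\tau_1 .
\end{equation}
For $t\in[t_1,T]$, set $Z(t)=P_{t-t_1}W_2(t_1)$ and $Y=A-Z$.
By \eqref{defW}, the function $Z(t)$ has the form considered in Lemma~\ref{old}, with $d=L\tau_1$ and $m$ extended by zero. Also $Y(t_1)=V(t_1)+W_1(t_1)$. Hence
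\begin{equation}\label{YZ}
\|\nabla Z(t)\|_\infty^2\le C/\tau_1,\qquad\|\nabla Y(t_1)\|_2\le C.
\end{equation}
Let $t_2$ be the largest time in $[t_1,T]$ such that $\int_{t_1}^{t_2}y\,dt\le1$.

The function $Y$ solves $Y_t=\eta\Delta Y-Y+f$ with Neumann conditions. Testing with $-\Delta Y$ gives
$$\frac d{dt}\|\nabla Y\|_2^2+\eta\|\Delta Y\|_2^2\le\eta^{-1}\|f\|_2^2\le Cy.$$
By \eqref{YZ} and \eqref{GN}, we deduce that
\begin{equation}\label{Y4}
\int_{t_1}^{t_2}\|\nabla Y\|_4^4\,dt\le C\sup_{[t_1,t_2]}\|\nabla Y\|_2^2\int_{t_1}^{t_2}\|\Delta Y\|_2^2\,dt\le C.
\end{equation}
Next we test the equation for $N$ with $N$. Using $|b|\le M(|\nabla Y|+|\nabla Z|)$, \eqref{YZ} and \eqref{GN}, we get
\begin{align*}
y'+\|\nabla N\|_2^2&\le\|Nb\|_2^2+Cy\le C\|N\|_4^2\|\nabla Y\|_4^2+C\tau_1^{-1}y\\
&\le\|\nabla N\|_2^2+C\bigl(\|\nabla Y\|_4^4+\tau_1^{-1}\bigr)y.
\end{align*}
Gronwall's lemma, \eqref{y1} and \eqref{Y4} now imply
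$$y\le C_2\,\theta/\tau_1\quad\text{on }[t_1,t_2],\qquad\text{hence}\qquad\int_{t_1}^{t_2}y\,dt\le C_2\theta .$$
Recall that $C_2$ does not depend on $\theta$. We fix
$$\theta=\min\{1/L,\ 1/(2C_2)\}.$$
Then $\int_{t_1}^{t_2}y\,dt\le1/2$, which forces $t_2=T$. Since $\tau_1\ge\tau_0e^{-1/\theta}$, we conclude that
$$y(T)\le\frac{C_2\theta}{\tau_1}\le\frac{2C_2\,e^{1/\theta}}{\min\{T,1\}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
Lemma~\ref{L2} holds for every $T\in(0,T^*)$, with the same constant. It remains to pass from $L^2$ to $L^\infty$.
Fix $T$ again and let $\delta=\min\{T,1\}/2$.

\smallskip
{\bf Step 1.} {\it Bound for $N$.}
For $r\in[T-\delta,T]$, write $A(r)=Y(r)+Z(r)$, where now
$$Y(r)=\int_0^{\delta/2}P_sf(r-s)\,ds.$$
In this integral $r-s\ge\delta/2$, so $\|f(r-s)\|_2\le C\delta^{-1/2}$ by Lemma~\ref{L2}. Hence, by \eqref{sg} and Lemma~\ref{old},
$$\|\nabla Y(r)\|_4\le C\delta^{-1/2}\int_0^{\delta/2}s^{-3/4}ds\le C\delta^{-1/4},\qquad\|\nabla Z(r)\|_\infty\le C\delta^{-1/2}.$$
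Let
$$H=\sup_{T-\delta<t\le T}(t-T+\delta)\|N(t)\|_\infty<\infty.$$
Given $t\in(T-\delta,T]$, put $d=(t-T+\delta)/2\le\delta$. On $[t-d,t]$ we have $\|N\|_\infty\le H/d$, and so $\|N\|_q\le C(H/d)^{1-1/q}$ by interpolation with $L^1$. Therefore, on this interval,
$$\|Nb\|_3\le M\bigl(\|N\|_{12}\|\nabla Y\|_4+\|N\|_3\|\nabla Z\|_\infty\bigr)\le Cd^{-7/6}\bigl(H^{11/12}+H^{2/3}\bigr).$$
Let $Q_s=e^{s(\Delta-1)}$, which also satisfies \eqref{sg}. For smooth $\varphi$, the no-flux condition gives
\begin{multline*}
\int_\Omega N(t)\varphi\,dx=\int_\Omega N(t-d)\,Q_d\varphi\,dx\\
+\int_{t-d}^t\int_\Omega\bigl(Nb\cdot\nabla Q_{t-r}\varphi+(g+N)\,Q_{t-r}\varphi\bigr)dx\,dr.
\end{multline*}
We take the supremum over $\|\varphi\|_1\le1$. Using \eqref{sg} and $\|g+N\|_2\le C\delta^{-1/2}$, we find
\begin{align*}
\|N(t)\|_\infty&\le\frac Cd+C\int_0^d\Bigl(s^{-5/6}d^{-7/6}\bigl(H^{11/12}+H^{2/3}\bigr)+s^{-1/2}\delta^{-1/2}\Bigr)ds\\
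&\le\frac Cd\bigl(1+H^{11/12}+H^{2/3}\bigr).
\end{align*}
Thus $H\le C(1+H^{11/12}+H^{2/3})$, whence $H\le C$ and $\|N(T)\|_\infty\le C/\delta$.

\smallskip
{\bf Step 2.} {\it Bounds for $A$.}
By Step 1, applied at each time of $[T-\delta,T]$, we have $\|f\|_\infty\le C/\delta$ on this interval.
We split the integral in \eqref{duh} at $r=T-\delta$. Lemma~\ref{old} and \eqref{sg} give
$$\|\nabla A(T)\|_\infty\le C\delta^{-1/2}+C\delta^{-1}\int_0^\delta s^{-1/2}ds\le C\delta^{-1/2}$$
and
$$\|A(T)\|_\infty\le M+C\int_\delta^Te^{-s/2}s^{-1}ds+C\le C.$$
In the last inequality we used that either $T=2\delta$ or $\delta=1/2$. This proves \eqref{genbound}.
\end{proof}

\section{Global existence and boundedness: Proof of Theorem~\ref{main}}

{\bf Step 1.} {\it Global existence and estimate \eqref{mainbound}.}
Let $t_0\in(0,T^*)$. The shifted solution $(A,N)(\cdot,t_0+\cdot)$ satisfies \eqref{G} with
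$$f=\psi NA(1-A)+\tilde A,\qquad g=\omega(1-N),\qquad b=\chi\,\frac{\nabla A}A .$$
By Proposition~\ref{local}, conditions \eqref{H} and (a) hold with
$$M=N_{1,\max}+A_{\max}+\frac{\chi}{A_{\min}}+\psi A_{\max}^2+\tilde A+\omega,$$
which does not depend on $t_0$. We apply Theorem~\ref{apriori} and let $t_0\to0$. This gives \eqref{mainbound} on $(0,T^*)$.

Suppose that $T^*<\infty$. Then $N$ and $f$ are bounded in $L^2(\Omega)$ on $[T^*/2,T^*)$.
The variation-of-constants formula and the estimate $\|P_s\varphi\|_{H^{1+\beta}}\le Cs^{-(1+\beta)/2}\|\varphi\|_2$ show that $\|A(t)\|_{H^{1+\beta}}$ stays bounded as $t\to T^*$.
This contradicts Proposition~\ref{local}. Hence $T^*=\infty$.

\smallskip
{\bf Step 2.} {\it The eventual bound.}
Let $a_-=\min\{1,\tilde A\}$ and $a_+=\max\{1,\tilde A\}$. The functions
$$a_--(a_--A_{\min})e^{-t}\in(0,1]\qquad\text{and}\qquad a_++(A_{\max}-a_+)e^{-t}\ge1$$
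are a subsolution and a supersolution of the equation for $A$, because $N\ge0$.
Together with the formula for $\|N(t)\|_1$, this provides a time $t_0$ such that
$$a_-/2\le A\le2a_+\quad\text{and}\quad\|N(t)\|_1\le2|\Omega|\qquad\text{for }t\ge t_0.$$
From that time on, Theorem~\ref{apriori} applies with a constant $M$ depending only on $\Omega$ and on the parameters. This proves \eqref{absorb}. \hfill$\Box$

\section{The case of a decaying sensitivity: Proof of Theorem~\ref{decay}}

We use the standard local theory for \eqref{KS} (see \cite{W11} and \cite[Lemma 3.1]{BBTW}; the value of $\eta$ plays no role in it).
It provides a unique maximal classical solution, with $N\ge0$ and $A(t)\ge e^{-t}\min A_0$.
Because of this lower bound, the behavior of $h$ near $0$ is irrelevant on bounded time intervals.
If the existence time $T^*$ is finite, then $\|N(t)\|_\infty+\|A(t)\|_{W^{1,\infty}}$ is unbounded as $t\to T^*$. The mass $\|N(t)\|_1=\|N_0\|_1$ is conserved.

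As in \cite{Fu}, $A$ has a lower bound which is uniform in time. Indeed, the kernel of $P_s$ is bounded below by some $c>0$ for $1\le s\le2$, so that
$$A(t)\ge\int_1^2P_sN(t-s)\,ds\ge c\,\|N_0\|_1,\qquad 2\le t<T^*.$$
Thus $A\ge a:=\min\{e^{-2}\min A_0,\ c\|N_0\|_1\}>0$.

Set $S(s)=|h'(\max\{s,a\})|$. This function is bounded and tends to $0$ at infinity.
For any $t_0\in(0,T^*)$, the solution shifted by $t_0$ satisfies \eqref{G}, \eqref{H} and (b), with $f=N$, $g=0$, $b=h'(A)\nabla A$ and a suitable $M$.
By Theorem~\ref{apriori}, $\|N(t)\|_\infty+\|A(t)\|_{W^{1,\infty}}$ is bounded on $[t_1,T^*)$ for every $t_1\in(t_0,T^*)$.
Hence $T^*=\infty$. Since $A$ and $N$ are continuous up to $t=0$, they are bounded on $\Omega\times(0,\infty)$. \hfill$\Box$

\section{Conclusion}

In Pitcher's model on a planar domain, the burglar density never blows up, whatever the parameters and the initial data.
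After a transient, the height of the hotspots is bounded in terms of the parameters and the domain alone.
This answers the large-data question left open in \cite{MPS}.
The proof uses the bound on the total population together with either the boundedness of the signal or the decay of the sensitivity.
For this reason it also settles the two-dimensional Keller--Segel system with logarithmic sensitivity.

Two questions remain beyond the present argument. The first is the analogue of Theorem~\ref{main} in dimensions $n\ge3$, where the mass is no longer invariant under the parabolic scaling.
The second is global existence for the original model \eqref{short} with $\chi=2$. By Remark~\ref{rem}(ii), this now reduces to a bound on the attractiveness.

\end{document}
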